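\documentclass[reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath,hyperref}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lem}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Rem}[Theorem]{Remark}

\DeclareMathOperator{\id}{id}
\newcommand{\op}{\mathrm{op}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\ovot}{\bar{\otimes}}

\begin{document}

\title{Equivariant injectivity of coideal von Neumann algebras via full corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a compact quantum group $\G$ and a coideal von Neumann algebra $L^\infty(\K\backslash\G)$ with dual coideal $\ell^\infty(\check{\K})$, a theorem of De Ro states that either coideal is equivariantly injective precisely when $\K$ is a compact quasi-subgroup and $\ell^\infty(\check{\K})$ is relatively amenable. We give a short direct proof of this theorem, including its formulations in terms of amenability and inner amenability. The proof combines an explicit extension of equivariant maps from the dual quantum group to $B(L^2(\G))$ with the elementary fact that a bimodular ucp map extends uniquely from a full corner. The latter fact also yields a short proof that (strong) amenability, (strong) inner amenability and equivariant injectivity are invariants of equivariant Morita equivalence, for every locally compact quantum group.
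\end{abstract}
\maketitle

\section{Introduction}

Given a subgroup $\Lambda$ of a discrete group $\Gamma$, one can detect amenability of $\Lambda$ in either of the mutually dual algebras $\ell^\infty(\Lambda\backslash\Gamma)$ and $\mathscr{L}(\Lambda)$. The following is classical:

\begin{Theorem}
The following conditions are equivalent:
\begin{enumerate}
\item $\Lambda$ is amenable.
\item The group von Neumann algebra $\mathscr{L}(\Lambda)$ is injective.
\item There is a $\Gamma$-equivariant conditional expectation $\ell^\infty(\Gamma)\to\ell^\infty(\Lambda\backslash\Gamma)$.
\item There is a $\Gamma$-equivariant unital completely positive (ucp) map $\ell^\infty(\Gamma)\to\ell^\infty(\Lambda\backslash\Gamma)$.
\end{enumerate}
\end{Theorem}

The usual way to get back from (4) is to choose coset representatives, and these are not available for quantum groups. Whether the quantum version of (4), called \emph{relative amenability}, still suffices was left open in \cite[Question 8.1]{KKSV22}. Partial answers were obtained in \cite{AS24,AK24}, and De Ro settled the matter with the following theorem \cite[Theorem 4.5]{DR24}. Our main goal is to give a simpler proof of it.

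\medskip\noindent
\textbf{Theorem \ref{main}.} \textit{For a right coideal von Neumann algebra $L^\infty(\K\backslash\G)$ of a compact quantum group $\G$, the following conditions are equivalent:}
\begin{enumerate}
\item \textit{$\ell^\infty(\check{\K})$ is $\check{\G}$-amenable.}
\item \textit{$\ell^\infty(\check{\K})$ is $\check{\G}$-injective.}
\item \textit{$L^\infty(\K\backslash\G)$ is inner $\G$-amenable.}
\item \textit{$L^\infty(\K\backslash\G)$ is $\G$-injective.}
\item \textit{$\K$ is a compact quasi-subgroup of $\G$, and there is a $\check{\G}$-equivariant ucp map $\ell^\infty(\check{\G})\to\ell^\infty(\check{\K})$.}
\end{enumerate}
\medskip

The proof in \cite{DR24} describes equivariant Morita equivalences by non-unitary cocycles, deduces that they preserve amenability, and applies this to a Morita equivalence between $L^\infty(\K\backslash\G)\rtimes\G$ and $\ell^\infty(\check{\K})$. It then needs two duality theorems for crossed products, \cite[Theorem 6.12]{DCDR24} and \cite[Corollary 5.3]{DR23}. Condition (5) is brought in through \cite[Proposition 5.8, Theorem 5.9]{AK24} and \cite[Lemma 3.17]{DH24}. The later papers \cite{DR26,AV26} add further equivalent conditions involving double coset hypergroups, but we know of no other proof of the theorem itself.

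We use none of these results. Put $N=L^\infty(\K\backslash\G)$ and let $P$ be the projection of $L^2(\G)$ onto $L^2(N)$. We show that equivariant conditional expectations pass back and forth between the four inclusions
\begin{equation}\label{chain}
\ell^\infty(\check{\K})\subseteq\ell^\infty(\check{\G}),\qquad
N'\subseteq B(L^2(\G)),\qquad
PN'P\subseteq B(L^2(N)),\qquad
N\subseteq B(L^2(N)).
\end{equation}
The first step is an explicit formula, the second is passage to a full corner, and the third is conjugation by the modular conjugation of $N$. This gives $(2)\iff(4)$, and each remaining implication takes a few lines. The background needed is Arveson's extension theorem, Tomita's theorem and standard facts on compact quantum groups, which are stated in Section \ref{prelim}.

The corner step also gives a short proof of the other theorem on dynamical properties in \cite{DR24}, namely \cite[Theorem 4.1]{DR24}. It treats the strong and the non-strong properties by the same lemma, without cocycles or Connes fusion. It is not needed for Theorem \ref{main}.

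\medskip\noindent
\textbf{Theorem \ref{Morita}.} \textit{For every locally compact quantum group $\G$, the properties of (strong) $\G$-amenability, (strong) inner $\G$-amenability and $\G$-injectivity are invariant under $\G$-$W^*$-Morita equivalence.}
\medskip

Both theorems are De Ro's, and the individual tools have a history as well. The maps $\Theta_m$ of Section \ref{coideals} come from \cite{JNR09} for normal $m$. They were used to turn invariant means into conditional expectations in \cite{SV14,CN16}, and relative amenability was described by states in \cite{AS24}. The implication $(5)\implies(4)$, and the fact that equivariant injectivity forces $\K$ to be a quasi-subgroup, are due to Anderson-Sackaney and Khosravi \cite{AK24}. The extension formula in Lemma \ref{corner} is a standard device of $W^*$-Morita theory (cf.\ \cite{Rie74}), and Corollary \ref{cornercor} is a variant of the non-strong part of \cite[Theorem 4.1]{DR24}. The last two steps in \eqref{chain} are modelled on the classical proof that injectivity passes to commutants. What we add is the route through \eqref{chain}, together with the observation that \emph{uniqueness} of bimodular maps replaces the cocycle computations.

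\section{Preliminaries}\label{prelim}

Inner products are anti-linear in the first variable. Ucp maps and conditional expectations are not assumed to be normal.

\subsection{Von Neumann algebras}
Let $\Phi:A\to B$ be a ucp map and $L$ a von Neumann algebra. Then $\Phi\otimes\id:A\ovot L\to B\ovot L$ denotes the unique ucp map with $(\id\otimes\omega)\circ(\Phi\otimes\id)=\Phi\circ(\id\otimes\omega)$ for all $\omega\in L_*$, and $\id\otimes\Phi$ is defined likewise. Identities between such maps are checked by slicing with normal functionals. We often use that a ucp map is bimodular over any $C^*$-subalgebra on which it is multiplicative. A projection is \emph{full} if its central support is $1$.

\subsection{Dynamical von Neumann algebras}
Let $\G$ be a locally compact quantum group \cite{KV03}, with coproduct $\Delta$ and with right and left regular representations
\[
V\in L^\infty(\check{\G})\ovot L^\infty(\G),\qquad W\in L^\infty(\G)\ovot L^\infty(\hat{\G}).
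\]
We follow the conventions of \cite{DR24}. Thus $L^\infty(\hat{\G})=L^\infty(\check{\G})'$, $W_{12}W_{13}W_{23}=W_{23}W_{12}$, and
\[
\Delta(a)=V(a\otimes1)V^*=W^*(1\otimes a)W,\qquad \hat\Delta(x)=W_{21}(1\otimes x)W_{21}^*,\qquad \check\Delta(y)=V^*(1\otimes y)V.
\]
We put $\Delta_r(T)=V(T\otimes1)V^*$ for $T\in B(L^2(\G))$. The modular conjugations of $L^\infty(\G)$ and $L^\infty(\check{\G})$ are $J$ and $\check J$, and $R(a)=\check Ja^*\check J$ is the unitary antipode. The quantum group $\G^{\op}$ is $\G$ with the flipped coproduct.

A \emph{$\G$-$W^*$-algebra} is a von Neumann algebra $A$ with a faithful unital normal $*$-homomorphism $\alpha:A\to A\ovot L^\infty(\G)$ such that $(\alpha\otimes\id)\alpha=(\id\otimes\Delta)\alpha$. A ucp map $\Phi:(A,\alpha)\to(B,\beta)$ is \emph{equivariant} if $(\Phi\otimes\id)\alpha=\beta\Phi$. The crossed product $A\rtimes_\alpha\G$ is the $\sigma$-weakly closed span of $\alpha(A)(1\otimes L^\infty(\check{\G}))$.

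An equivariant unital inclusion $A\subseteq B$ is \emph{$\G$-amenable} if there is an equivariant conditional expectation $B\to A$. The $\G$-$W^*$-algebra $(A,\alpha)$ is called
\begin{itemize}
\item \emph{$\G$-amenable} if $\alpha(A)\subseteq(A\ovot L^\infty(\G),\id\otimes\Delta)$ is $\G$-amenable,
\item \emph{inner $\G$-amenable} if $\alpha(A)\subseteq(A\rtimes_\alpha\G,\id\otimes\Delta_r)$ is $\G$-amenable,
\item \emph{$\G$-injective} if, for every equivariant inclusion $X\subseteq Y$, every equivariant ucp map $X\to A$ has an equivariant ucp extension $Y\to A$.
\end{itemize}
Here $X,Y$ may range over $\G$-$W^*$-algebras or, as in \cite{DR23}, over $\G$-operator systems. The proof of the next lemma shows that this makes no difference. Directly from the definition we get:
\begin{equation}\label{retract}
\text{if $B$ is $\G$-injective, then $A\subseteq B$ is $\G$-amenable if and only if $A$ is $\G$-injective.}
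\end{equation}

\begin{Lem}[{\cite[Proposition 3.10]{DR23}}]\label{injamen}
$(A,\alpha)$ is $\G$-injective if and only if it is injective and $\G$-amenable.
\end{Lem}
\begin{proof}
Let $A\subseteq B(\mcH)$ be $\G$-injective. Then there is an equivariant conditional expectation from $(B(\mcH\otimes L^2(\G)),\id\otimes\Delta_r)$ onto $\alpha(A)$, which gives both properties.

Conversely, let $E:A\ovot L^\infty(\G)\to A$ be an equivariant ucp map with $E\alpha=\id$, and let $\phi:X\to A$ be equivariant and ucp. If $\phi_0:Y\to A$ is any ucp extension and $\alpha_Y$ is the action on $Y$, then $E\circ(\phi_0\otimes\id)\circ\alpha_Y$ is an equivariant ucp extension.
\end{proof}

\subsection{Compact quantum groups and coideals}\label{cqg}
Let now $\G$ be compact \cite{NT13}, with Haar state $h$ and cyclic vector $\Omega\in L^2(\G)$. We write $\omega_\Omega=\langle\Omega,\cdot\,\Omega\rangle$. We have $V(a\Omega\otimes\xi)=\Delta(a)(\Omega\otimes\xi)$ for $a\in L^\infty(\G)$. The algebra $\ell^\infty(\hat{\G})=L^\infty(\hat{\G})$ is a product of matrix algebras, and its counit $\epsilon$ is the restriction of $\omega_\Omega$. Every von Neumann subalgebra of $\ell^\infty(\hat{\G})$ has a separating family of finite-dimensional normal representations, so it is again a product of matrix algebras. In particular, both it and its commutant are injective.

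\begin{Lem}\label{ambient}
\begin{enumerate}
\item $(\ell^\infty(\hat{\G}),\hat\Delta)$ is $\hat{\G}$-injective.
\item Let $A$ be injective and let $U\in A\ovot L^\infty(\G)$ be a unitary with $(\id\otimes\Delta)(U)=U_{12}U_{13}$. Then $A$ is $\G$-injective for the action $\alpha(a)=U(a\otimes1)U^*$.
\end{enumerate}
\end{Lem}
\begin{proof}
By Lemma \ref{injamen}, we only need an equivariant ucp left inverse of the action. In (1), take $\epsilon\otimes\id$. In (2), take $E(z)=(\id\otimes h)(U^*zU)$. Applying $\id\otimes h\otimes\id$ to
\[
(\id\otimes\Delta)(U^*zU)=U_{13}^*U_{12}^*(\id\otimes\Delta)(z)U_{12}U_{13}
\]
gives $E(z)\otimes1=U^*(E\otimes\id)((\id\otimes\Delta)(z))U$, so $E$ is equivariant.
\end{proof}

A \emph{right coideal} is a von Neumann subalgebra $N=L^\infty(\K\backslash\G)\subseteq L^\infty(\G)$ with $\Delta(N)\subseteq N\ovot L^\infty(\G)$. Its dual right coideals (see \cite{KS14}) are
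\[
\ell^\infty(\hat{\K})=N'\cap\ell^\infty(\hat{\G}),\qquad \ell^\infty(\check{\K})=\check J\,\ell^\infty(\hat{\K})\,\check J\subseteq\ell^\infty(\check{\G}).
\]
The map $x\mapsto\check Jx\check J$ is an anti-linear $*$-isomorphism $\ell^\infty(\hat{\G})\to\ell^\infty(\check{\G})$ which intertwines $\hat\Delta$ and $\check\Delta$. Conjugation by such an isomorphism preserves complete positivity. In all statements about equivariant ucp maps, we may therefore replace $(\check{\K},\check{\G})$ by $(\hat{\K},\hat{\G})$.

Let $P\in N'$ be the projection onto $L^2(N):=\overline{N\Omega}$. We identify $N$ with its restriction to $L^2(N)$ when convenient, and $J_N$ denotes the modular conjugation of $(N,\Omega)$ on $L^2(N)$. By Tomita's theorem, $J_NNJ_N=PN'P$. We need three standard facts.

\begin{enumerate}
\item[(F1)] The slices $(\id\otimes\omega)\Delta(c)$, with $c\in N$ and $\omega\in L^1(\G)$, span a $\sigma$-weakly dense subspace of $N$. This is a consequence of Peter--Weyl theory.
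\item[(F2)] $V$ restricts to a unitary $V_N$ on $L^2(N)\otimes L^2(\G)$, so it commutes with $P\otimes 1$, and
\[
(J_N\otimes\check J)V_N(J_N\otimes\check J)=V_N^*.
\]
This is \cite[Proposition 2.4]{Va01}, written for right actions and applied to the invariant state $h|_N$. It includes the case $N=L^\infty(\G)$, $J_N=J$.
\item[(F3)] $\K$ is a \emph{compact quasi-subgroup}, that is, $N$ is the coideal of an idempotent state, if and only if there is an $h$-preserving conditional expectation $L^\infty(\G)\to N$; see \cite[Theorem 1]{SS17} and \cite[Section 2.4]{AK24}. Such an expectation is automatically normal. It is implemented by $P$ and preserves adjoints, so $P$ reduces the closure of $a\Omega\mapsto a^*\Omega$. In this case, therefore, $JP=PJ$ and $J|_{L^2(N)}=J_N$.
\end{enumerate}

\section{Extension of ucp maps from a full corner}

In this section, we prove the extension lemma on which both theorems rest. Let $Q,A,B$ be von Neumann algebras with unital normal $*$-homomorphisms $Q\to A$ and $Q\to B$, which we suppress from the notation. By a \emph{$Q$-map} we mean a ucp map $\Phi:A\to B$ with $\Phi(q)=q$ for all $q\in Q$. Such a map is $Q$-bimodular.

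\begin{Lem}\label{corner}
If $p\in Q$ is a full projection, then restriction is a bijection from the $Q$-maps $A\to B$ onto the $pQp$-maps $pAp\to pBp$.
\end{Lem}
\begin{proof}
Take a maximal family $(v_i)_{i\in I}$ of non-zero partial isometries in $Qp$ with mutually orthogonal ranges, containing $v_0=p$. Since $p$ is full, $\sum_iv_iv_i^*=1$. A $Q$-map $\Phi$ with restriction $\Phi_0$ satisfies
\begin{equation}\label{formula}
\Phi(a)=\sum_{i,j}v_i\,\Phi_0(v_i^*av_j)\,v_j^*,
\end{equation}
so it is determined by $\Phi_0$.

Conversely, let $\Phi_0$ be a $pQp$-map and define $\Phi$ by \eqref{formula}. In terms of the row $v=(v_i)$, this means $\Phi(a)=v(\id\otimes\Phi_0)(v^*av)v^*$, where $v^*av\in B(\ell^2(I))\ovot pAp$. Hence $\Phi$ is completely positive, and $\Phi(q)=vv^*qvv^*=q$ for $q\in Q$. If $a\in pAp$, only the term $i=j=0$ survives in \eqref{formula}, so $\Phi$ extends $\Phi_0$.
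\end{proof}

\begin{Cor}\label{cornercor}
Let $\G$ be a locally compact quantum group and $Q\subseteq(A,\gamma)$ an equivariant unital inclusion. Let $p$ be a full projection of $Q$ with $\gamma(p)=p\otimes1$. Then $Q\subseteq A$ is $\G$-amenable if and only if $pQp\subseteq pAp$ is.
\end{Cor}
\begin{proof}
By Lemma \ref{corner}, conditional expectations $E:A\to Q$ correspond by restriction to conditional expectations $E_0:pAp\to pQp$. Both $\gamma\circ E$ and $(E\otimes\id)\circ\gamma$ are $Q$-maps $A\to Q\ovot L^\infty(\G)$, where $Q$ maps into the target through $\gamma$. By Lemma \ref{corner} again, they are equal if and only if they agree on $pAp$. So $E$ is equivariant if and only if $E_0$ is.
\end{proof}

\section{Characterizations of equivariant injectivity for coideals}\label{coideals}

In this section, we prove the main theorem. We fix a compact quantum group $\G$ and a right coideal $N=L^\infty(\K\backslash\G)$, and we abbreviate
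\[
\mcH=L^2(\G),\qquad L=L^\infty(\G),\qquad D=\ell^\infty(\hat{\G}),\qquad M=\ell^\infty(\hat{\K})=N'\cap D.
\]

Besides $\Delta_r$, the algebra $B(\mcH)$ carries the $\G^{\op}$-action
\[
\gamma(T)=V^*(T\otimes1)V.
\]
Its fixed point algebra is $\ell^\infty(\check{\G})'=D$. The state $\omega_\Omega$ is $\gamma$-invariant, since $V(\Omega\otimes\xi)=\Omega\otimes\xi$. The action $\gamma$ preserves $N'$: if $T\in N'$, then $T\otimes 1$ commutes with $\Delta(N)=V(N\otimes1)V^*$, so $\gamma(T)$ commutes with $N\otimes 1$.

The projection $P$ is invariant, so both actions restrict to $B(L^2(N))=PB(\mcH)P$. By (F2),
\begin{equation}\label{flip}
\gamma(J_NTJ_N)=(J_N\otimes\check J)\Delta_r(T)(J_N\otimes\check J),\qquad T\in B(L^2(N)),
\end{equation}
and the same holds for $J$ on $B(\mcH)$. Conjugation by the modular conjugations thus interchanges $\gamma$-equivariant and $\Delta_r$-equivariant ucp maps.

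Given a state $m$ on $D$, define the ucp map
\[
\Theta_m:B(\mcH)\to B(\mcH):T\mapsto(\id\otimes m)(W(T\otimes1)W^*).
\]

\begin{Lem}\label{theta}
\begin{enumerate}
\item The $\hat{\G}$-equivariant ucp maps $D\to D$ are exactly the maps $\Theta_m|_D$, and $\omega_\Omega\circ\Theta_m|_D=m$.
\item $\Theta_m$ fixes $L'$ pointwise and is $\gamma$-equivariant.
\item If $\Theta_m(D)\subseteq M$, then $\Theta_m(B(\mcH))\subseteq N'$.
\item Let $X$ be $N'$ or $B(\mcH)$. A $\gamma$-equivariant ucp map $\Phi:X\to B(\mcH)$ which fixes $L'$ pointwise is determined by the restriction of $\omega_\Omega\circ\Phi$ to $X\cap D$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) We have $\Theta_m|_D=(m\otimes\id)\hat\Delta$. This map is equivariant by coassociativity, and its composition with $\epsilon$ is $m$. Conversely, applying $\epsilon\otimes\id$ to $\hat\Delta\psi=(\psi\otimes\id)\hat\Delta$ gives $\psi=(\epsilon\psi\otimes\id)\hat\Delta$.

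(2) The first claim holds because $W$ commutes with $L'\otimes1$. For the second, note that $V_{12}W_{13}V_{12}^*=(\Delta\otimes\id)(W)=W_{13}W_{23}$. Since $W_{23}$ commutes with $T_1$, we get
\[
W_{13}V_{12}^*\,T_1\,V_{12}W_{13}^*=V_{12}^*W_{13}\,T_1\,W_{13}^*V_{12}.
\]
Now apply $m$ to the third leg.

(3) Put $\delta(T)=W(T\otimes1)W^*\in B(\mcH)\ovot D$. The pentagon equation gives $(\delta\otimes\id)\delta=(\id\otimes\delta)\delta$. Applying $m$ to the third leg, we find for $S=\Theta_m(T)$ that
\[
W(S\otimes1)W^*=(\id\otimes\Theta_m)\delta(T)\in B(\mcH)\ovot M.
\]
This operator commutes with $1\otimes N$. Hence $S\otimes1$ commutes with $W^*(1\otimes N)W=\Delta(N)$, and $S\in N'$ by (F1).

(4) For $T\in X$, the average $T^\natural=(\id\otimes h)\gamma(T)$ lies in $X\cap D$. The state $\omega_\Omega\circ\Phi$ is $\gamma$-invariant, so it takes the same value on $T$ and on $T^\natural$. By $L'$-bimodularity,
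\[
\langle a\Omega,\Phi(T)b\Omega\rangle=\omega_\Omega(\Phi(a^*Tb))=\omega_\Omega\big(\Phi((a^*Tb)^\natural)\big),\qquad a,b\in L'.
\]
It remains to recall that $L'\Omega$ is dense in $\mcH$.
\end{proof}

\begin{Prop}\label{commutant}
The inclusion $M\subseteq(D,\hat\Delta)$ is $\hat{\G}$-amenable if and only if $N'\subseteq(B(\mcH),\gamma)$ is $\G^{\op}$-amenable.
\end{Prop}
\begin{proof}
We use the four parts of Lemma \ref{theta}. An equivariant conditional expectation $D\to M$ has the form $\Theta_m|_D$, by (1). By (2) and (3), $\Theta_m$ is a $\gamma$-equivariant ucp map into $N'$. It is the identity on $N'\cap D=M$, and hence on all of $N'$ by (4).

Conversely, let $E:B(\mcH)\to N'$ be a $\gamma$-equivariant conditional expectation. It fixes $L'\subseteq N'$, so $E=\Theta_m$ for $m=\omega_\Omega\circ E|_D$, by (1), (2) and (4). By (1), $E|_D$ is then a $\hat{\G}$-equivariant conditional expectation onto $N'\cap D=M$.
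\end{proof}

\begin{Theorem}\label{main}
For a right coideal von Neumann algebra $L^\infty(\K\backslash\G)$ of a compact quantum group $\G$, the following conditions are equivalent:
\begin{enumerate}
\item $(\ell^\infty(\check{\K}),\check\Delta)$ is $\check{\G}$-amenable.
\item $(\ell^\infty(\check{\K}),\check\Delta)$ is $\check{\G}$-injective.
\item $(L^\infty(\K\backslash\G),\Delta)$ is inner $\G$-amenable.
\item $(L^\infty(\K\backslash\G),\Delta)$ is $\G$-injective.
\item $\K$ is a compact quasi-subgroup of $\G$, and there is a $\check{\G}$-equivariant ucp map $\ell^\infty(\check{\G})\to\ell^\infty(\check{\K})$.
\end{enumerate}
\end{Theorem}
\begin{proof}
As explained in Subsection \ref{cqg}, we may work with $M\subseteq D$ in (1), (2) and (5). By Lemma \ref{ambient}, $D$ is $\hat{\G}$-injective, while $B(\mcH)$ and $B(L^2(N))$ are $\G$-injective for $\Delta_r$.

$(1)\iff(2)$ Since $M$ is injective, this is Lemma \ref{injamen}.

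$(3)\iff(4)$ The map $T\mapsto W^*(1\otimes T)W$ takes $M'=(N\cup\ell^\infty(\check{\G}))''$ isomorphically onto $N\rtimes_\Delta\G$. So this crossed product is injective. Its action $\id\otimes\Delta_r$ is implemented by $V_{23}\in(N\rtimes_\Delta\G)\ovot L$, so it is $\G$-injective by Lemma \ref{ambient}. Now apply \eqref{retract}.

$(2)\iff(4)$ The projection $P$ is full in $N'$, because $N'\Omega\supseteq L'\Omega$ is dense in $\mcH$. Therefore
\begin{align*}
M\text{ is $\hat{\G}$-injective}
&\iff M\subseteq D\text{ is $\hat{\G}$-amenable}&&\text{by \eqref{retract}}\\
&\iff N'\subseteq B(\mcH)\text{ is $\G^{\op}$-amenable}&&\text{by Proposition \ref{commutant}}\\
&\iff PN'P\subseteq B(L^2(N))\text{ is $\G^{\op}$-amenable}&&\text{by Corollary \ref{cornercor}}\\
&\iff N\subseteq B(L^2(N))\text{ is $\G$-amenable}&&\text{by \eqref{flip}}\\
&\iff N\text{ is $\G$-injective}&&\text{by \eqref{retract}.}
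\end{align*}

$(4)\implies(5)$ We have just obtained an equivariant ucp map $D\to M$. By (4), there is also an equivariant conditional expectation $E:L\to N$. It preserves $h$, since
\[
h(E(a))1=(\id\otimes h)\Delta(E(a))=E((\id\otimes h)\Delta(a))=h(a)1,\qquad a\in L.
\]
So $\K$ is a compact quasi-subgroup by (F3).

$(5)\implies(4)$ By Lemma \ref{theta}, the given map $D\to M$ extends to a $\gamma$-equivariant ucp map $\Theta_m:B(\mcH)\to N'$ which fixes $L'$. Put
\[
E:B(\mcH)\to J_N(PN'P)J_N=N:T\mapsto J_N\,P\Theta_m(JTJ)P\,J_N.
\]
This map is ucp, and it is $\Delta_r$-equivariant by \eqref{flip}. For $c\in N$ we have $JcJ\in L'$, so $E(c)=J_NPJcJPJ_N=c$ by (F3). Thus $N\subseteq B(\mcH)$ is $\G$-amenable, and \eqref{retract} applies.
\end{proof}

\begin{Rem}
Each step in \eqref{chain} is in fact a bijection between sets of equivariant conditional expectations. The expectation $D\to M$ which corresponds to $E:B(L^2(N))\to N$ is $(m\otimes\id)\hat\Delta$, where $m(x)=h(E(J_NPx^*PJ_N))$. If $N=\mathscr{L}(\Lambda)\subseteq\mathscr{L}(\Gamma)$, the partial isometries $v_i\in N'P$ of Lemma \ref{corner} can be taken to be right translations by coset representatives, restricted to $\ell^2(\Lambda)$. So the choice of coset representatives does survive in the quantum setting, provided that it is made in $N'$.
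\end{Rem}

For a compact quasi-subgroup $\K$, and in particular for a closed quantum subgroup, coamenability of $\K\backslash\G$ is equivalent to (2) by \cite[Theorems 3.2 and 6.5]{AK24}. We do not reprove this. Combined with $(2)\iff(5)$, it gives the answer to \cite[Question 8.1]{KKSV22} found in \cite{DR24}.

\section{Morita invariance of dynamical properties}

In this section, $\G$ is any locally compact quantum group. We show that Lemma \ref{corner} also accounts for Morita invariance, and we first recall the relevant notions from \cite{DCDR24}.

Let $(A,\alpha)$ and $(B,\beta)$ be $\G$-$W^*$-algebras. A \emph{$\G$-$A$-$B$-correspondence} is a Hilbert space $\mcH$ with a unital normal representation $\pi$ of $A$, a commuting unital normal anti-representation $\rho$ of $B$, and a unitary $\G$-representation $U\in B(\mcH)\ovot L^\infty(\G)$, such that
\begin{equation}\label{cov}
U(\pi(a)\otimes1)=(\pi\otimes\id)(\alpha(a))\,U,\qquad (\rho(b)\otimes1)U=U\,(\rho\otimes R)(\beta(b)).
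\end{equation}
If there is one with $\pi,\rho$ faithful and $\pi(A)'=\rho(B)$, then $A$ and $B$ are \emph{$\G$-$W^*$-Morita equivalent}. The standard form $L^2(A)$ is a $\G$-$A$-$A$-correspondence for the canonical implementation $U_\alpha=J_{A\rtimes\G}(J_A\otimes\check J)$ of \cite{Va01}.

Put $U(\omega)=(\id\otimes\omega)(U)$ for $\omega\in L^1(\G)$. These operators form a dense subalgebra of a non-degenerate $C^*$-algebra. Weak containment $\mcH\preccurlyeq\mcK$ means that the operators $U(\omega)\pi(a)\rho(b)U(\omega')$ on $\mcK$ are sent to the corresponding operators on $\mcH$ by a $*$-homomorphism between the $C^*$-algebras that they generate. An inclusion $A\subseteq B$ is \emph{strongly $\G$-amenable} if $L^2(A)\preccurlyeq L^2(B)$ as $\G$-$A$-$A$-correspondences. Applied to the two inclusions of Section \ref{prelim}, this defines \emph{strong $\G$-amenability} and \emph{strong inner $\G$-amenability} of $(A,\alpha)$.

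The following reformulation is the usual application of Arveson's theorem to weak containment.

\begin{Lem}\label{weak}
$\mcH\preccurlyeq\mcK$ if and only if there is a ucp map $\Phi:B(\mcK)\to B(\mcH)$ with
\[
\Phi\circ\pi_\mcK=\pi_\mcH,\qquad\Phi\circ\rho_\mcK=\rho_\mcH,\qquad(\Phi\otimes\id)(U_\mcK)=U_\mcH.
\]
\end{Lem}
\begin{proof}
Given $\Phi$, the unitary $U_\mcK$ lies in the multiplicative domain of $\Phi\otimes\id$. Slicing shows that each $U_\mcK(\omega)$ lies in the multiplicative domain of $\Phi$. So do $\pi_\mcK(A)$ and $\rho_\mcK(B)$, and hence $\Phi$ restricts to the required $*$-homomorphism.

Conversely, extend that $*$-homomorphism to a completely positive contraction $\Phi$ on $B(\mcK)$. Let $c,d$ be products of the form $U(\omega)U(\omega')$, and let $x$ be one of $\pi(a)$, $\rho(b)$, $U(\omega)$. Then $c$, $d$ and $cxd$ are among the generators, so
\[
c_\mcH\Phi(x_\mcK)d_\mcH=\Phi(c_\mcK x_\mcK d_\mcK)=c_\mcH x_\mcH d_\mcH.
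\]
By non-degeneracy, $\Phi(x_\mcK)=x_\mcH$. In particular, $\Phi$ is unital.
\end{proof}

Let $(Q,\gamma)$ be a $\G$-$W^*$-algebra and $p\in Q$ an invariant projection. Given a $\G$-$Q$-$Q$-correspondence $\mcH$, put $\mcH p=\rho(p)\mcH$ and $p\mcH p=\pi(p)\rho(p)\mcH$. The latter is a $\G$-$pQp$-$pQp$-correspondence, and
\begin{equation}\label{standard}
pL^2(Q)p\cong L^2(pQp).
\end{equation}
To see this, realize $L^2(Q)$ by a normal semifinite faithful weight which is the sum of its restrictions to $pQp$ and $(1-p)Q(1-p)$. Its dual weight splits in the same way along $p\otimes1$, and restricts to the dual weight on $pQp\rtimes\G$. The GNS maps restrict accordingly. Hence $J_Q$ and $J_{Q\rtimes\G}$ restrict to $J_{pQp}$ and $J_{pQp\rtimes\G}$, and $U_\gamma$ restricts to the canonical implementation for $pQp$.

\begin{Lem}\label{weakcorner}
If $p$ is full, then $\mcH\preccurlyeq\mcK$ if and only if $p\mcH p\preccurlyeq p\mcK p$.
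\end{Lem}
\begin{proof}
A map $\Phi$ as in Lemma \ref{weak} restricts to the corners. Conversely, let $\Phi_0:B(p\mcK p)\to B(p\mcH p)$ be as in Lemma \ref{weak}.

Using Lemma \ref{corner} for $\pi$, extend $\Phi_0$ to a ucp map $\Phi_1:B(\mcK p)\to B(\mcH p)$ with $\Phi_1\circ\pi=\pi$. For $b\in pQp$, the operator $\Phi_1(\rho(b))-\rho(b)$ commutes with $\pi(Q)$ and vanishes on $p\mcH p$, so it is zero by fullness. We can thus use Lemma \ref{corner} for $\rho$ to extend $\Phi_1$ to a ucp map $\Phi:B(\mcK)\to B(\mcH)$ with $\Phi\circ\rho=\rho$. For $a\in Q$, the operator $\Phi(\pi(a))-\pi(a)$ commutes with $\rho(Q)$ and vanishes on $\mcH p$, so it is zero as well.

Finally, put $Z=(\Phi\otimes\id)(U_\mcK)-U_\mcH$. By bimodularity, $Z$ satisfies both identities \eqref{cov} in place of $U$. In particular, it commutes with $\pi(p)\otimes1$ and $\rho(p)\otimes1$. Since $\Phi$ extends $\Phi_0$, we have $Z(\pi(p)\rho(p)\otimes1)=0$. The first identity and fullness give $(\rho(p)\otimes1)Z=Z(\rho(p)\otimes1)=0$. The second identity and fullness then give $Z=0$.
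\end{proof}

\begin{Theorem}\label{Morita}
Suppose that $(A,\alpha)$ and $(B,\beta)$ are $\G$-$W^*$-Morita equivalent. Then each of the following properties holds for $A$ if and only if it holds for $B$:
\begin{enumerate}
\item $\G$-amenability, respectively strong $\G$-amenability.
\item Inner $\G$-amenability, respectively strong inner $\G$-amenability.
\item $\G$-injectivity.
\end{enumerate}
\end{Theorem}
\begin{proof}
We form the usual linking algebra, as in \cite[Section 5]{DCDR24} and \cite{DR24}. Let $(\mcH,\pi,\rho,U)$ implement the equivalence, and let $Q$ be the commutant of the right action of $B$ on $\mcH\oplus L^2(B)$. By the second identity in \eqref{cov}, conjugation by $U\oplus U_\beta$ defines an action $\gamma$ on $Q$. The projections onto the two summands are invariant, and the associated corners are equivariantly isomorphic to $A$ and $B$. Both projections are full, because the centre of $Q$ is the image of the centre of $B$, which acts faithfully on each summand. It therefore suffices to compare $Q$ with $pQp$ for a full invariant projection $p$.

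Let $S$ be $Q\ovot L^\infty(\G)$ or $Q\rtimes_\gamma\G$. Cutting the inclusion $\gamma(Q)\subseteq S$ by $\gamma(p)=p\otimes1$ gives the corresponding inclusion for $pQp$. So the non-strong parts of (1) and (2) follow from Corollary \ref{cornercor}. The strong parts follow from Lemma \ref{weakcorner}, with \eqref{standard} applied to $Q$ and to $S$.

For (3), apply Corollary \ref{cornercor} with the trivial group to $Q\subseteq B(\mcH\oplus L^2(B))$. It shows that $Q$ is injective if and only if $pQp$ is. We conclude by (1) and Lemma \ref{injamen}.
\end{proof}

\begin{thebibliography}{KKSV22}
\bibitem[AK24]{AK24} B. Anderson-Sackaney and F. Khosravi, Topological boundaries of representations and coideals, \emph{Adv. Math.} (2024), 109830.
\bibitem[AS24]{AS24} B. Anderson-Sackaney, On amenable and coamenable coideals, \emph{J. Noncommut. Geom.} \textbf{18} (2024), 1129--1163.
\bibitem[AV26]{AV26} B. Anderson-Sackaney and L. Vainerman, Operator algebraic quantum hypergroups, arXiv:2610.21010.
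\bibitem[CN16]{CN16} J. Crann and M. Neufang, Amenability and covariant injectivity of locally compact quantum groups, \emph{Trans. Amer. Math. Soc.} \textbf{368} (2016), 495--513.
\bibitem[DCDR24]{DCDR24} K. De Commer and J. De Ro, Approximation properties for dynamical W$^*$-correspondences, \emph{Adv. Math.} \textbf{458} (2024), 109958.
\bibitem[DH24]{DH24} J. De Ro and L. Hataishi, Actions of compact and discrete quantum groups on operator systems, \emph{Int. Math. Res. Not.} (2024), 11190--11220.
\bibitem[DR23]{DR23} J. De Ro, Equivariant injectivity of crossed products, arXiv:2312.10738.
\bibitem[DR24]{DR24} J. De Ro, Morita theory for dynamical von Neumann algebras, arXiv:2410.17407.
\bibitem[DR26]{DR26} J. De Ro, Quantum hypergroups arising from ergodic coactions, arXiv:2605.08459.
\bibitem[JNR09]{JNR09} M. Junge, M. Neufang and Z.-J. Ruan, A representation theorem for locally compact quantum groups, \emph{Internat. J. Math.} \textbf{20} (2009), 377--400.
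\bibitem[KKSV22]{KKSV22} M. Kalantar, P. Kasprzak, A. Skalski and R. Vergnioux, Noncommutative Furstenberg boundary, \emph{Anal. PDE} \textbf{15} (2022), 795--842.
\bibitem[KS14]{KS14} P. Kasprzak and P.M. So\l tan, Embeddable quantum homogeneous spaces, \emph{J. Math. Anal. Appl.} \textbf{411} (2014), 574--591.
\bibitem[KV03]{KV03} J. Kustermans and S. Vaes, Locally compact quantum groups in the von Neumann algebraic setting, \emph{Math. Scand.} \textbf{92} (2003), 68--92.
\bibitem[NT13]{NT13} S. Neshveyev and L. Tuset, Compact quantum groups and their representation categories, \emph{Cours Sp\'ecialis\'es} \textbf{20}, Soci\'et\'e Math\'ematique de France (2013).
\bibitem[Rie74]{Rie74} M.A. Rieffel, Morita equivalence for C$^*$-algebras and W$^*$-algebras, \emph{J. Pure Appl. Algebra} \textbf{5} (1974), 51--96.
\bibitem[SS17]{SS17} P. Salmi and A. Skalski, Idempotent states on locally compact quantum groups II, \emph{Q. J. Math.} \textbf{68} (2017), 421--431.
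\bibitem[SV14]{SV14} P.M. So\l tan and A. Viselter, A note on amenability of locally compact quantum groups, \emph{Canad. Math. Bull.} \textbf{57} (2014), 424--430.
\bibitem[Va01]{Va01} S. Vaes, The unitary implementation of a locally compact quantum group action, \emph{J. Funct. Anal.} \textbf{180} (2001), 426--480.
\end{thebibliography}

\end{document}
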